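\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=*}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\om}{\mathrm{om}}
\newcommand{\sub}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

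\title[Maximal flats and flows on tori]{Maximal asymptotic flats and flows on complex and real tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peterzil and Starchenko described the closure of the image, in a compact torus, of a complex algebraic variety or of a set definable in an o-minimal structure. We give a short elementary proof of their theorem, with all of its clauses, which treats the two cases together.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\pi\colon \CC^n\to \TT$ be the covering map of a compact complex torus and let $X\sub\CC^n$ be an algebraic variety. When $\TT$ is an abelian variety, the Zariski closure of $\pi(X)$ is known from the work of Ax \cite{Ax}. Ullmo and Yafaev \cite{UY1,UY2} asked about the Euclidean closure, both for varieties and for sets definable in an o-minimal structure. They showed that for an algebraic curve one has to add finitely many cosets of real subtori. Peterzil and Starchenko \cite{PS} found that in higher dimension whole families of cosets may be needed, and they settled the problem in both settings.

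We state their two results as one. Throughout, $K$ is $\CC$ (\emph{the algebraic case}) or $\RR$ (\emph{the o-minimal case}). If $K=\CC$, then \emph{definable} means constructible and $\dim$ is the complex dimension. The closed definable sets are then the algebraic subvarieties, possibly reducible. If $K=\RR$, then both words refer to a fixed o-minimal expansion $\RR_\om$ of the real field, with parameters allowed.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{PS}}]\label{thm:torus}
Let $\Lambda$ be a lattice in $K^n$, let $\pi\colon K^n\to\TT=K^n/\Lambda$ be the quotient map, and let $X\sub K^n$ be closed and definable. Then
\[ \cl(\pi(X))=\pi(X)\cup\bigcup_{i=1}^m\bigl(\pi(C_i)+\TT_i\bigr) \]
for some real subtori $\TT_i\sub\TT$ of positive dimension and some closed definable sets $C_i\sub K^n$ with the following properties.
\begin{enumerate}[(i)]
\item $\dim C_i<\dim X$ for all $i$.
\item If $\TT_i$ is maximal under inclusion among $\TT_1,\dots,\TT_m$, then $C_i$ is compact, and so finite when $K=\CC$.
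\end{enumerate}
\end{thm}

The main theorem of \cite{PS} is a version in $K^n$ whose data do not depend on the lattice. For a linear subspace $V$, let $V^\Lambda$ be the smallest real subspace that contains $V$ and is spanned by elements of $\Lambda$.

\begin{mainthm}[{\cite{PS}}]
Let $X\sub K^n$ be closed and definable. There exist nonzero $K$-subspaces $V_1,\dots,V_m\sub K^n$ and closed definable sets $C_i\sub V_i^\perp$ such that every lattice $\Lambda\sub K^n$ satisfies
\begin{equation}\label{eq:main}
\cl(X+\Lambda)=(X+\Lambda)\cup\bigcup_{i=1}^m\bigl(C_i+V_i^\Lambda+\Lambda\bigr).
\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item $\dim C_i<\dim X$ for all $i$.
\item If $V_i$ is maximal under inclusion among $V_1,\dots,V_m$, then $C_i$ is compact, and so finite when $K=\CC$. In particular $C_i+V_i^\Lambda+\Lambda$ is then closed.
\end{enumerate}
\end{mainthm}

The proof in \cite{PS} attaches an \emph{asymptotic flat} to each point of $X$ in a saturated elementary extension. The model theory of valued fields and of tame pairs shows that these flats form a definable family, and $\mu$-stabilizers of types \cite{PSmu} show that they lie in $\cl(X+\Lambda)$. The family is then cut into irreducible or ``neat'' pieces, to which Baire's theorem is applied. The extensions to nilmanifolds \cite{PSnil} and to discrete subgroups that are not cocompact \cite{DS} follow the same plan. Dinh and Vu \cite{DV} gave a different proof in the algebraic case, based on directed closed currents and complex geometry.

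We keep the asymptotic flats, but we obtain them as the closure of $X$ in a compact space whose points are all the flats of $K^n$. The proof has three steps. First, a flat is asymptotic to $X$ exactly when the origin lies in the closure of an explicit definable set (Proposition~\ref{prop:frames}), so the family of such flats is definable. Second, curve selection in that same set and an integration by parts put the flat inside $\cl(X+\Lambda)$ (Proposition~\ref{prop:dense}). Third, compactness shows that the linear part of a \emph{maximal} asymptotic flat is locally constant, so that it takes finitely many values (Proposition~\ref{prop:finite}). The nonzero values are the spaces $V_i$, and clause (ii) is one more application of compactness.

No elementary extensions, valued fields, stabilizers, currents or category arguments are needed. We quote only the textbook results recalled in Section~\ref{sec:prelim}.

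Several ingredients come from earlier work. The asymptotic flats, the statement of Theorem~\ref{thm:union} and the frontier argument for clause (i) are from \cite{PS}, which builds on an idea of \cite{UY1}. Oscillatory integrals were used for algebraic curves in \cite{UY1}, and \cite{DV} also passes through curves. For $K=\RR$, the compact space of flats was described by van Nuland \cite{vN} as the spectrum of the commutative resolvent algebra. The expansion of a vector by decreasing orders of magnitude is known in nonstandard analysis as Goze's decomposition. It also appears as the Frenet frame of a sequence in \cite{CM}, and for meromorphic arcs in \cite[Section 2]{DV}. The contribution of this note is the use of these two devices to get the definability and finiteness statements directly.

\section{Preliminaries}\label{sec:prelim}

Subspaces and linear forms are $K$-linear unless we say otherwise. We use the standard inner product on $K^n$, linear in the first variable, and write $p_V$ for the orthogonal projection onto $V^\perp$. Subsets of $K^n$ carry the Euclidean topology.

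\subsection{Basics on definable sets}

The following can be found in \cite{vdD}, and the last sentence of (4) in \cite[Proposition 8.1.13]{BCR}.

\begin{fact}\label{fact:omin}
Let $Y\sub\RR^N$ be a nonempty set definable in an o-minimal expansion of the real field.
\begin{enumerate}
\item $Y$ has finitely many connected components.
\item $\dim(\cl(Y)\setminus Y)<\dim Y$, and definable maps do not raise dimension.
\item A definable function $(R,\infty)\to\RR$ is eventually $C^2$, and eventually constant or strictly monotone.
\item If $0\in\cl(Y)\setminus Y$, there is a continuous definable $\eta\colon(R,\infty)\to Y$ that tends to $0$ at $\infty$. If moreover $Y$ is semialgebraic, there is a real analytic $\eta\colon(-\epsilon,\epsilon)\to\RR^N$ with $\eta(0)=0$ and $\eta((0,\epsilon))\sub Y$.
\end{enumerate}
\end{fact}

A constructible set is semialgebraic, its real dimension is twice its complex dimension, and its Euclidean and Zariski closures agree. So (1) and (2) apply to constructible sets too. By Chevalley's theorem, a first-order condition built from constructible sets and field operations defines a constructible set. We need two more standard properties.

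\begin{lem}\label{lem:complex}\leavevmode
\begin{enumerate}
\item If $Y\sub\CC^N$ is constructible and $0\in\cl(Y)\setminus Y$, there is a holomorphic map $\eta\colon\{|z|>R\}\to Y$ that tends to $0$ at $\infty$.
\item If $Y\sub K^r\times K^N$ is definable, then so is $E(Y)=\{b\in K^r: 0\in\cl(Y_b)\}$, where $Y_b$ is the fiber over $b$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Extend the analytic arc of Fact~\ref{fact:omin}(4) holomorphically to a disc. Along it, each of the finitely many polynomials describing $Y$ vanishes either everywhere or nowhere on a small punctured disc. Hence that whole punctured disc is mapped into $Y$. Now replace $z$ by $1/z$.

(2) For $K=\RR$ the condition is first-order. For $K=\CC$ we use induction on $\dim Y$. As $E$ commutes with finite unions, we may take $Y$ to be a dense Zariski open subset of an irreducible variety $Z$. Let $B$ be the closure of the projection of $Z$ to $\CC^r$ and put $d=\dim Z-\dim B$. By the theorem on fiber dimension \cite[I.8]{Mum}, all components of all fibers $Z_b$ have dimension at least $d$, while $\dim(Z\setminus Y)_b<d$ for $b$ in a dense Zariski open $U\sub B$. So $\cl(Y_b)=Z_b$ for $b\in U$, and
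\[ E(Y)=\{b\in U:(b,0)\in Z\}\cup E(Y'), \]
where $Y'$ is the part of $Y$ over $B\setminus U$. Since $\dim Y'<\dim Y$, we are done.
\end{proof}

\subsection{Basics on tori}

We use the theorems of Kronecker and Weyl (see \cite{KN}) in the following form.

\begin{fact}\label{fact:tori}\leavevmode
\begin{enumerate}
\item Let $\Lambda\sub K^n$ be a lattice with quotient map $\pi$, and let $V$ be a subspace. Then $\cl(V+\Lambda)=V^\Lambda+\Lambda$, and $\cl(\pi(V))=\pi(V^\Lambda)$ is a real torus of dimension $\dim_\RR V^\Lambda$.
\item Let $H$ be a compact torus and $\gamma\colon[R,\infty)\to H$ a continuous map. Suppose that $\frac1S\int_R^S\chi(\gamma(s))\,ds\to0$ as $S\to\infty$, for each nontrivial character $\chi$ of $H$. Then every point of $H$ is a cluster point of $\gamma(s)$ as $s\to\infty$.
\end{enumerate}
\end{fact}

\section{Asymptotic flats}

\subsection{The space of flats}

A \emph{flat} is a set $A=a+V$ with $a\in K^n$ and $V$ a subspace. We call $L(A)=V$ its \emph{linear part}. Let $\CF$ be the set of all flats, with $K^n$ included as the set of flats of dimension $0$. Let $K\cup\{\infty\}$ be the one-point compactification of $K$. For a linear form $\ell$ and $A\in\CF$ put
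\[
\ell[A]=\begin{cases}\text{the value of $\ell$ on $A$}&\text{if $\ell$ is constant on $A$},\\ \infty&\text{otherwise.}\end{cases}
\]
We give $\CF$ the weakest topology in which all the maps $A\mapsto\ell[A]$ are continuous. It is Hausdorff, and it induces the usual topology on $K^n$. For example, $(s,s^2)$ tends to the plane $K^2$ as $s\to\infty$, while $(s,1/s)$ tends to the line $K\times\{0\}$.

Limits of indexed families will be taken along an ultrafilter on the index set, and ``almost all'' refers to that ultrafilter. For sequences we fix a nonprincipal ultrafilter on $\NN$. Recall that a space is compact if and only if all such limits exist, and that the closure of a subset consists of the limits of families in it.

\begin{lem}\label{lem:compact}\leavevmode
\begin{enumerate}
\item $\CF$ is compact.
\item Suppose that $A_j\to A$ and put $V=L(A)$. Then $L(A_j)\sub V$ for almost all $j$, and the points $p_V(A_j)$ tend to the point $p_V(A)$.
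\end{enumerate}
\end{lem}

\begin{proof}
(1) Given a family $(A_j)$, let $h(\ell)=\lim\ell[A_j]\in K\cup\{\infty\}$. If $h(\ell)$ is finite, then $\ell$ is constant on almost all $A_j$. It follows that $N=\{\ell:h(\ell)\ne\infty\}$ is a subspace of the dual of $K^n$ and that $h$ is linear on $N$. Choose $a\in K^n$ with $h(\ell)=\ell(a)$ for all $\ell\in N$, and let $V$ be the common kernel of the forms in $N$. Then $h(\ell)=\ell[a+V]$ for all $\ell$, so $A_j\to a+V$.

(2) Apply the definition of the topology to the coordinates of $p_V$, which are linear forms constant on $A$.
\end{proof}

For the rest of the paper we fix a closed definable set $X\sub K^n$.

\begin{defn}
Let $\CA(X)$ be the closure of $X$ in $\CF$. Its members are the \emph{asymptotic flats} of $X$.
\end{defn}

Since $X$ is closed in $K^n$, the asymptotic flats of dimension $0$ are the points of $X$.

\subsection{Definability of the asymptotic flats}

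Let $k\geq1$, let $a\in K^n$, and let $v=(v_1,\dots,v_k)$ be linearly independent vectors in $K^n$. For $u\in(K^\times)^k$ put
\[ t_i=\frac1{u_iu_{i+1}\cdots u_k},\qquad y(u)=t_1v_1+\dots+t_kv_k. \]
Thus $u_i=t_{i+1}/t_i$ for $i<k$ and $u_k=1/t_k$, and the condition $u\to0$ says that $|t_1|\gg\dots\gg|t_k|\gg1$. Consequently, if $\ell$ is a nonzero linear form on $\Span(v)$ and $i$ is the least index with $\ell(v_i)\neq0$, then as $u\to 0$ we have
\begin{equation}\label{eq:growth}
\ell(y(u))/t_i\to\ell(v_i)\ne0\qquad\text{and}\qquad |t_i|\geq|t_k|\to\infty.
\end{equation}
Define
\begin{align*}
Y_{a,v}&=\{(u,e)\in(K^\times)^k\times K^n: a+y(u)+e\in X\},\\
T_k&=\{(a,v): v\text{ is linearly independent and } 0\in\cl(Y_{a,v})\},
\end{align*}
where the closure is taken in $K^{k+n}$. By Lemma~\ref{lem:complex}(2), the set $T_k$ is definable.

\begin{prop}\label{prop:frames}
For $k\ge1$, the $k$-dimensional members of $\CA(X)$ are exactly the flats $a+\Span(v)$ with $(a,v)\in T_k$.
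\end{prop}

\begin{proof}
Let $(a,v)\in T_k$, and let $(u,e)$ tend to $0$ inside $Y_{a,v}$. The point $x=a+y(u)+e$ lies in $X$. If $\ell$ vanishes on $\Span(v)$ then $\ell(x)\to\ell(a)$, and otherwise $\ell(x)\to\infty$ by \eqref{eq:growth}. So $x\to a+\Span(v)$.

Conversely, let a family of points $x\in X$ (we omit the index) tend to $a+V$, with $\dim V=k$. Write $x=a+y+e$ with $y\in V$ and $e\in V^\perp$. Then $e\to0$ by Lemma~\ref{lem:compact}(2). For each nonzero $w\in V$ the form $\la\cdot,w\ra$ is not constant on $a+V$, so
\begin{equation}\label{eq:inf}
\la y,w\ra=\la x-a,w\ra\to\infty.
\end{equation}
We choose an orthonormal basis $v_1,\dots,v_k$ of $V$ recursively. Let $y_i$ be the component of $y$ orthogonal to $v_1,\dots,v_{i-1}$. By \eqref{eq:inf}, applied to a nonzero $w\in V$ orthogonal to these vectors, $y_i$ is almost always nonzero. Put $v_i=\lim y_i/|y_i|$.

Now $y=\sum t_iv_i$ with $t_i=\la y,v_i\ra$, and all $t_i$ tend to $\infty$ by \eqref{eq:inf}. For $i<k$,
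\[ \frac{t_{i+1}}{t_i}=\frac{\la y_i/|y_i|,\,v_{i+1}\ra}{\la y_i/|y_i|,\,v_i\ra}\longrightarrow\frac{\la v_i,v_{i+1}\ra}{\la v_i,v_i\ra}=0. \]
Hence $y=y(u)$ with $u\to0$, and so $(a,v)\in T_k$.
\end{proof}

\section{From asymptotic flats to $\cl(X+\Lambda)$}

In this section $\Lambda\sub K^n$ is a lattice and $\pi$ is the quotient map. Note that $\pi^{-1}(\cl(\pi(Z)))=\cl(Z+\Lambda)$ for every $Z\sub K^n$.

\begin{prop}\label{prop:dense}
If $A\in\CA(X)$, then $\pi(A)\sub\cl(\pi(X))$.
\end{prop}

\begin{proof}
This is clear if $A$ is a point. Otherwise write $A=a+V$, with $V=\Span(v)$ and $(a,v)\in T_k$. Curve selection gives a curve $(u(s),e(s))$ in $Y_{a,v}$ that tends to $0$ as $s\to\infty$. If $K=\RR$ it is continuous and definable (Fact~\ref{fact:omin}(4)), and if $K=\CC$ it is holomorphic (Lemma~\ref{lem:complex}(1)). Write $y(s)$ for $y(u(s))$. Since $a+y(s)+e(s)\in X$ and $e(s)\to0$, it suffices to show that every point of the torus $H=\cl(\pi(V))$ is a cluster point of $\pi(y(s))$ as $s\to\infty$.

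For each of the countably many nontrivial characters $\chi$ of $H$, there is a nonzero linear form $\ell_\chi$ on $V$ with $\chi\circ\pi=\exp(\ri\re\ell_\chi)$ on $V$. Put $g_\chi(s)=\re\ell_\chi(y(s))$. We claim that, after a change of parameter that does not depend on $\chi$, the following holds for every $\chi$ and real $s\to+\infty$:
\begin{equation}\label{eq:phase}
\text{$g_\chi$ is eventually $C^2$, and $g_\chi'$ is eventually monotone with nonzero limit.}
\end{equation}
The limit is allowed to be $\pm\infty$.

Suppose $K=\RR$. By Fact~\ref{fact:omin}(3) we can reparametrize definably so that $|t_k(s)|=s$. By the same fact, $g_\chi$ is eventually $C^2$ and the definable function $g_\chi'$ is eventually monotone. The limit of $g_\chi'$ is also the limit of $g_\chi(s)/s$, which is nonzero by \eqref{eq:growth}.

Suppose $K=\CC$. The function $\ell_\chi(y(s))$ is meromorphic at $\infty$, and by \eqref{eq:growth} it has a pole there. Let $b_\chi s^{d_\chi}$ be its leading term, so $d_\chi\ge1$. Choose $\theta\in\RR$ such that $\re(b_\chi e^{\ri d_\chi\theta})\neq0$ for all $\chi$; only countably many values are excluded. Replace $s$ by $e^{\ri\theta}s$. For large real $s$, the function $g_\chi$ is now a convergent real Laurent series with leading exponent $d_\chi\geq1$, and \eqref{eq:phase} follows.

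Fix $\chi$ and write $g=g_\chi$. By \eqref{eq:phase} there are $s_0$ and $\delta>0$ such that, on $[s_0,\infty)$, $g$ is $C^2$, $g'$ is monotone and $|g'|\geq\delta$. Integration by parts gives van der Corput's bound
\[ \Bigl|\int_{s_0}^Se^{\ri g(s)}\,ds\Bigr|\leq\frac1{|g'(s_0)|}+\frac1{|g'(S)|}+\int_{s_0}^S\Bigl|\Bigl(\frac1{g'}\Bigr)'\Bigr|\,ds\leq\frac3\delta \]
for all $S>s_0$. So Fact~\ref{fact:tori}(2) applies to $\gamma(s)=\pi(y(s))$.
\end{proof}

\begin{thm}\label{thm:union}
$\displaystyle \cl(X+\Lambda)=\bigcup_{A\in\CA(X)}\cl(A+\Lambda)$.
\end{thm}

\begin{proof}
The inclusion $\supseteq$ is Proposition~\ref{prop:dense}. For the other one, let $z\in\cl(X+\Lambda)$ and choose a sequence $x_j\in X$ with $\pi(x_j)\to\pi(z)$. By Lemma~\ref{lem:compact}, the points $x_j$ have a limit $A\in\CA(X)$, and $\dist(x_j,A)\to0$. Hence $\pi(z)\in\cl(\pi(A))$.
\end{proof}

\section{Finishing the proof}

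\subsection{On maximal flats}

Call an asymptotic flat \emph{maximal} if no other asymptotic flat contains it. For reasons of dimension, every asymptotic flat lies in a maximal one.

\begin{prop}\label{prop:finite}
Only finitely many subspaces occur as linear parts of maximal asymptotic flats of $X$.
\end{prop}

\begin{proof}
Fix $k\geq1$, and let $S_k$ be the set of $(a,v)\in T_k$ for which $a+\Span(v)$ is maximal. By Proposition~\ref{prop:frames}, this is a first-order condition in terms of $T_k,\dots,T_n$. So $S_k$ is definable and has finitely many connected components. It is therefore enough to show that $\Span(v)$ is locally constant on $S_k$.

If it is not, there is a sequence $(a^j,v^j)\to(a,v)$, with all terms and the limit in $S_k$, such that $\Span(v^j)\neq\Span(v)$ for all $j$. Let $B\in\CA(X)$ be the limit in $\CF$ of the flats $a^j+\Span(v^j)$, and put $W=L(B)$. By Lemma~\ref{lem:compact}(2),
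\[ \Span(v^j)\sub W\ \text{ for almost all $j$},\qquad p_W(a^j)\to p_W(B). \]
In the limit we get $\Span(v)\sub W$ and $p_W(a)=p_W(B)$, that is, $a+\Span(v)\sub B$. By maximality, $W=\Span(v)$. So for almost all $j$ the space $\Span(v^j)$ is contained in $\Span(v)$. Both have dimension $k$, so they are equal, a contradiction.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}

Let $V_1,\dots,V_m$ be the nonzero linear parts of maximal asymptotic flats of $X$, and put
\[ C_i=\{c\in V_i^\perp: c+V_i\in\CA(X)\}. \]
These data do not involve any lattice. The set $C_i$ is definable by Proposition~\ref{prop:frames}. It is closed because $c\mapsto c+V_i$ is a continuous map into $\CF$.

The points of $X$ and the flats $c+V_i$ with $c\in C_i$ are asymptotic flats, and all maximal ones are among them. So the union in Theorem~\ref{thm:union} may be restricted to these flats. Since $\cl(c+V_i+\Lambda)=c+V_i^\Lambda+\Lambda$, this gives \eqref{eq:main}.

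\medskip
\noindent\emph{Proof of Clause (i).} Consider the set
\[ Z=\Bigl\{\Bigl(p_{V_i}(x),\frac1{1+|x|^2}\Bigr):x\in X\Bigr\}\sub K^n\times\RR. \]
It is definable if $K=\RR$ and semialgebraic if $K=\CC$. Let $c\in C_i$, and let points $x\in X$ tend to $c+V_i$. Then $p_{V_i}(x)\to c$, and $|x|\to\infty$ because some linear form is not constant on $c+V_i$. Hence $C_i\times\{0\}\sub\cl(Z)\setminus Z$. By Fact~\ref{fact:omin}(2),
\[ \dim_\RR C_i<\dim_\RR Z\leq\dim_\RR X. \]

\medskip
\noindent\emph{Proof of Clause (ii).} Let $W_i$ be the sum of all the spaces $V_l$ that contain $V_i$. We show that, for every $i$,
\begin{equation}\label{eq:bounded}
p_{W_i}(C_i)\text{ is bounded.}
\end{equation}
Suppose instead that $c_j\in C_i$ and $\dist(c_j,W_i)\to\infty$. Let $B\in\CA(X)$ be the limit of the flats $c_j+V_i$. By Lemma~\ref{lem:compact}(2), $V_i\sub L(B)$ and $\dist(c_j,L(B))$ has a finite limit. But $B$ lies in a maximal asymptotic flat, so $V_i\sub L(B)\sub V_l$ for some $l$. Thus $L(B)\sub W_i$, a contradiction.

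If $V_i$ is maximal among $V_1,\dots,V_m$, then $W_i=V_i$ and $p_{W_i}(C_i)=C_i$. So $C_i$ is compact, and its sum with the closed set $V_i^\Lambda+\Lambda$ is closed. When $K=\CC$, a compact algebraic subset of $\CC^n$ is finite. \qed

\subsection{Proof of Theorem~\ref{thm:torus}}

Take $V_i$, $C_i$ and $W_i$ as in Section~\ref{sec:proof}, and put $\TT_i=\pi(V_i^\Lambda)=\cl(\pi(V_i))$. Applying $\pi$ to \eqref{eq:main} gives the required formula, and clause (i) holds.

Clause (ii) needs an adjustment, because $\TT_i$ can be maximal when $V_i$ is not. Suppose that $\TT_i$ is maximal. If $V_l\supseteq V_i$ then $\TT_l\supseteq\TT_i$, and so $\TT_l=\TT_i$. Therefore $\pi(W_i)\sub\TT_i$, and the set $D_i=p_{W_i}(C_i)$ satisfies
\[ \pi(D_i)+\TT_i=\pi(C_i)+\TT_i. \]
The set $\cl(D_i)$ is definable of dimension at most $\dim C_i$, and it is compact by \eqref{eq:bounded}. Replace $C_i$ by $\cl(D_i)$. The formula remains true because $\cl(\pi(X))$ is closed. \qed

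\section{An example}

We compute the data of Section~\ref{sec:proof} for the surface
\[ X=\{(x,y,z)\in\CC^3:x(1-yz)=1\}, \]
which was used in \cite[Section 8]{PS} to show that the sets $C_i$ cannot always be finite.

Let points $(x,y,z)\in X$ tend to a flat $A$. If one of the coordinates tends to $0$, then $A$ lies in a coordinate plane. Otherwise $yz=1-1/x$ has a finite limit, so $y$ and $z$ have finite nonzero limits. Then $A$ is either a point of $X$ or one of the lines
\[ A_t=\CC\times\{(t,1/t)\},\qquad t\in\CC^\times. \]

All of these lines and planes are asymptotic to $X$. As $s\to\infty$, the point $(s,t,(1-1/s)/t)$ tends to $A_t$, and the point $(1/(1-s^3),s,s^2)$ tends to the plane $\{x=0\}$. The lines $A_t$ themselves tend to $\{y=0\}$ as $t\to0$ and to $\{z=0\}$ as $t\to\infty$.

So $V_1,V_2,V_3$ are the coordinate planes, with $C_1=C_2=C_3=\{0\}$, while $V_4=\CC\times\{(0,0)\}$ and $C_4=\{(0,t,1/t):t\in\CC^\times\}$. The last two limits show the mechanism behind clause (ii): when $c$ goes to infinity in $C_4$, the flat $c+V_4$ tends to an asymptotic flat with a larger linear part.

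\end{document}
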